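\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\del{\partial}
\newcommand\RR{\mathbb R}
\newcommand\eps{\epsilon}
\newcommand\Dc{\mathcal D}
\newcommand\Kc{\mathcal K}
\newcommand\Nc{\mathcal N}
\newcommand\Ec{\mathcal E}
\newcommand\Sc{\mathcal S}
\newcommand\Rc{\mathcal R}
\newcommand\Ic{\mathcal I}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf\Large Decay and Scattering for the Klein-Gordon-Zakharov Equations outside a Planar Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Klein-Gordon-Zakharov equations outside a smooth obstacle in $\RR^2$, with the Dirichlet condition for the electric field and the Dirichlet or Neumann condition for the ion density. The data are smooth and compactly supported, the electric field is small, and the ion data may be large. If one moment of the ion data vanishes, we prove that the solution is global, that its two components decay like $t^{-1}$ and $t^{-1/2}$, and that both scatter. The moment condition is necessary for our estimates, and in the Neumann case it holds for all data of finite energy. The obstacle only needs a polynomially bounded resolvent, so it may trap rays. The proof uses a single Lorentz boost, which is allowed to grow.
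\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background and motivations}

The Klein-Gordon-Zakharov equations describe the interaction of Langmuir waves and ion sound waves in a plasma. In $\RR^{1+3}$, small solutions were shown to be global and asymptotically free by Ozawa, Tsutaya and Tsutsumi \cite{OTT}. In $\RR^{1+2}$ the quadratic terms, which have no null structure, just fail to be integrable in time. Global smooth solutions in this dimension were constructed by Guo and Yuan \cite{GY}. Dong \cite{Dong} proved the bounds $|E|\lesssim t^{-1}$ and $|n|\lesssim t^{-1/2}(t-|x|)^{-1/2}$ for small compactly supported data whose ion part is a Laplacian. Duan and Ma \cite{DuanMa} treated other couplings in divergence form, and Dong and Ma \cite{DongMa} proved scattering. Dong, Guo and Li \cite{DGL} showed that, depending on the data, the electric field has either linear or modified scattering. All these results concern the whole space, and the decay results in the plane rest on repeated commutation with Lorentz boosts.

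Boosts are badly suited to exterior domains, since their normal component on the boundary has size $t$. For wave equations there are ways to do without them, see \cite{MNS,KK} in three dimensions. In two dimensions the slow decay of local energy is a further obstruction \cite{KKL}, and quadratic equations with null conditions were handled only recently, by Hou, Yin and Yuan \cite{HYY1,HYY2}. To our knowledge, decay and scattering have remained open for the Klein-Gordon-Zakharov equations outside any planar obstacle, even a disk. This is the problem we address.

\paragraph{Model problem and main difficulties}

Let $\mathcal O\subset\RR^2$ be a nonempty bounded open set with smooth boundary, such that $\Omega=\RR^2\setminus\overline{\mathcal O}$ is connected. With $\Box=\del_t^2-\Delta$, consider
\begin{equation}\label{kgz}
\begin{aligned}
&\Box E+E=-nE,\qquad \Box n=\Delta|E|^2&&\text{in }\Omega,\\
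&E=0,\qquad \mathcal Bn=0&&\text{on }\del\Omega,\\
&(E,\del_tE,n,\del_tn)(t_0)=(E_0,E_1,n_0,n_1).
\end{aligned}
\end{equation}
Here $E$ is $\RR^2$-valued, $n$ is real, and $\mathcal Bn$ is either $n$ or its normal derivative. The data are smooth on $\overline\Omega$ and satisfy the compatibility conditions of all orders. Their supports and $\overline{\mathcal O}$ lie in $\{|x|<R\}$, where $R\ge3$, and we take $t_0=R+2$. The solution is then supported in $\Kc=\{t-|x|\ge1\}$.

Let $\Rc(\lambda)$ be the outgoing resolvent $(-\Delta-\lambda^2)^{-1}$ in $\Omega$. For the boundary conditions occurring in \eqref{kgz}, we assume that there is $m_0$ such that, for each $\psi\in C_c^\infty(\RR^2)$,
\begin{equation}\tag{H}\label{H}
\|\del_\lambda^l\,\psi\Rc(\lambda)\psi\|_{L^2\to L^2}\le C_\psi\lambda^{m_0},\qquad \lambda\ge1,\quad 0\le l\le4.
\end{equation}
By Cauchy's estimates, this follows from a polynomial bound in a strip about the real axis. It therefore holds for nontrapping obstacles with either boundary condition, see \cite{MS} and \cite[Theorem 4.43]{DZ}. In the Dirichlet case it also holds for finitely many disjoint strictly convex bodies, none of which meets the convex hull of two others \cite[Theorem 2]{Vac}.

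There are three difficulties. First, the top order energy estimate needs the exact rate $|E|\lesssim t^{-1}$, while the cut-off method for exterior problems \cite{ST} loses logarithms in dimension two. Second, a linear Klein-Gordon field decays only like $t^{-1}(\log t)^{-2}$ near the obstacle. After a cut-off, one boost thus produces a source of size $(\log t)^{-2}$, and two boosts produce a growing one. Third, the bound $|n|\lesssim t^{-1/2}(t-|x|)^{-1/2}$ is far too weak to compensate for this growth.

\paragraph{Main theorem}

In the Neumann case let $U=1$. In the Dirichlet case let $U$ be the harmonic function in $\Omega$ with $U=0$ on $\del\Omega$ and $U-\log|x|$ bounded at infinity. We write $\del=(\del_t,\nabla)$.

\begin{theorem}\label{main}
Assume \eqref{H}, let $0<\delta\le1/5$, and let $N=2k$ with $k$ large in terms of $\delta$ and $m_0$. For every $M>0$ there are $\eps_0,C>0$ with the following property. If
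\begin{equation}\label{data}
\|E_0\|_{H^{N+1}}+\|E_1\|_{H^N}\le\eps\le\eps_0,\qquad \|n_0\|_{H^N}+\|n_1\|_{H^{N-1}}\le M,
\end{equation}
and
\begin{equation}\label{moment}
\int_\Omega n_1U\,dx=0,
\end{equation}
then \eqref{kgz} has a unique smooth solution for all $t\ge t_0$, and in $\Kc$
\begin{equation}\label{decay}
|\del^\alpha E|\le C\eps\,t^{-1},\qquad |\del^\alpha n|\le Ct^{-1/2}(t-|x|)^{-1+\delta},\qquad|\alpha|\le k.
\end{equation}
Moreover, there are finite energy solutions of $\Box E_++E_+=0$ and $\Box n_+=0$ in $\Omega$, with the boundary conditions of \eqref{kgz}, such that
\begin{equation}\label{scatter}
\|E-E_+\|_{L^2}+\|\del(E-E_+)\|_{L^2}+\|\del(n-n_+)\|_{L^2}\le C\eps\,t^{-1+\delta},\qquad t\ge4t_0.
\end{equation}
Conversely, every global smooth solution of \eqref{kgz} obeying \eqref{decay} satisfies \eqref{moment}.
\end{theorem}

The Neumann condition describes an impermeable wall. There $n_1=-\nabla\cdot v_0$, with the ion velocity $v_0$ tangent to $\del\Omega$, and \eqref{moment} is automatic when $v_0\in L^2$. For either boundary condition, \eqref{moment} holds if $n_1\in\Delta C_c^\infty(\Omega)$. We do not determine the asymptotics when \eqref{moment} fails.

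The rate $t^{-1}$ is optimal whenever $E_+\ne0$, because $E$ is supported in a disk of radius $t$. The proof does not use the Hamiltonian, and it applies unchanged with any real quadratic form in place of $|E|^2$.

The first main step is Proposition \ref{kg}. It gives the exact rate $t^{-1}$ in $\Omega$ from an $L^2$ bound on the source and on one boost of it. The second is Proposition \ref{ion}. It shows that, away from the light cone, $n$ is the sum of a term of size nearly $t^{-2}$ and a term of size $t^{-11/10}$ in $L^2$. With these we can let the boost of $E$ grow slightly faster than $t^{1/2}$ in $L^2$.

Several tools are taken from earlier work. The multiplier $(t-|x|)^{-\gamma}\del_t$ comes from \cite{Dong}, where it appears as a variant of Alinhac's ghost weight \cite{Alinhac}. For the use of the ghost weight with Klein-Gordon fields see \cite{Dong2}. We iterate the resulting estimate in the manner of the hierarchy of Dafermos and Rodnianski \cite{DR}. Writing $n$ as the Laplacian of a wave with source $|E|^2$ also follows \cite{Dong}. Normal forms are due to Shatah \cite{Shatah}, and Proposition \ref{kg} is an exterior counterpart of the estimates of Klainerman \cite{Kl} and Georgiev \cite{Ge}, which use several boosts. The low energy resolvent expansions are those of Christiansen and Datchev \cite{CD}.

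\subsection*{Outline}

Section \ref{sec2} fixes the notation and collects the basic decay estimates. Section \ref{sec3} treats the linear equations in $\Omega$. Theorem \ref{main} is proved in Section \ref{sec4}, and the appendix derives local energy decay from \eqref{H}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}

We put $r=|x|$, $q=t-r$, $P=\Box+1$ and $R_1=4t_0$. The boosts $L_i=x_i\del_t+t\del_i$, $i=1,2$, commute with $\Box$, and $L$ stands for either of them. At a fixed time,
\[
|f|_j=\sum_{|\alpha|\le j}|\del^\alpha f|,\qquad \|f\|_{j,p}=\big\||f|_j\big\|_{L^p},\qquad [f]_j=\sup_{|x|\le R_1}|f|_j,
\]
where $x$ ranges over $\Omega$ or $\RR^2$ according to the context. These norms include time derivatives.

Most estimates lose derivatives. We write $j'$ for $j+\ell$, where $\ell$ may change from line to line but depends only on $m_0$ and on the parameter $\eta$ of Section \ref{sec4}. In particular \emph{$\ell$ does not depend on $j$ or $k$}. Within a proof, intermediate bounds are used with $j'$ in place of $j$ without comment.

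Fix smooth functions $\chi(x)$ and $\beta(s)$ with
\[
\chi=0\ \ (r\le R),\qquad\chi=1\ \ (r\ge R+1),\qquad\beta=1\ \ (s\le\tfrac14),\qquad\beta=0\ \ (s\ge\tfrac12).
\]
All sources are smooth and vanish for $t\le1$. They may be given only up to some finite time. A source is \emph{local} if it is supported in $r\le R_1$. The solution \emph{generated by} a source is the one which vanishes for $t\le1$. An \emph{exterior wave} solves $\Box z=F$ in $\Omega$ with $\mathcal Bz=0$. An \emph{exterior Klein-Gordon field} solves $Pz=F$ in $\Omega$ with the Dirichlet condition. In both cases $\chi z$ solves the same equation in $\RR^2$ with the source
\begin{equation}\label{cut}
\widetilde F=\chi F-[\Delta,\chi]z.
\end{equation}
Time derivatives preserve the boundary conditions. Space derivatives are recovered from the equation by the elliptic estimate
\begin{equation}\label{ell}
\|f\|_{H^{j+2}}\lesssim\|\Delta f\|_{H^j}+\|f\|_{L^2}
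\end{equation}
and its local version, which hold under either boundary condition.

We also use the standard local theory. A smooth solution of \eqref{kgz} is unique and continues as long as $\|E\|_{N+1,2}+\|n\|_{N,2}$ stays bounded. The first equation is linear in $E$ and the source of the second is quadratic in $E$. Hence the energy inequality, \eqref{ell} and Gronwall's lemma show that for every $T_0$, if \eqref{data} holds with $\eps$ small in terms of $T_0$ and $M$, the solution exists on $[t_0,T_0]$ and there
\begin{equation}\label{finite}
\|E\|_{N+1,2}\le C(T_0)\eps,\qquad\|n\|_{N,2}\le C(T_0).
\end{equation}

\subsection{Estimates in the whole plane}

If $Pw=0$ in $\RR^{1+2}$ and $(w,\del_tw)(0)=(f,g)$, the classical dispersive estimate reads
\begin{equation}\label{dkg}
\|w(t)\|_{j,\infty}\lesssim\la t\ra^{-1}\big(\|f\|_{W^{j',1}}+\|g\|_{W^{j',1}}\big).
\end{equation}
Let $|D|=\sqrt{-\Delta}$ on $\RR^2$. The kernel of $e^{it|D|}$ at frequency $\nu$ is $O(\nu^2\la\nu t\ra^{-1/2})$. Summing over dyadic $\nu$ gives
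\begin{equation}\label{dw}
\|e^{it|D|}f\|_{L^\infty}\lesssim\la t\ra^{-1/2}\big\||D|f\big\|_{W^{2,1}}.
\end{equation}
Let $K=(2\pi)^{-1}(t^2-r^2)^{-1/2}\mathbf 1_{t>r}$ be the fundamental solution of $\Box$. We have
\begin{align}
|\del^\alpha K(t-s,x-y)|&\lesssim t^{-1/2}q^{-1/2-|\alpha|}\qquad\text{if }s\ge0,\ s+|y|\le\tfrac34q,\label{K1}\\
\int_{|y|\le R_1}K(t,x-y)\,dy&\lesssim\la t-r\ra^{-1/2}\la t+r\ra^{-1/2}\,\mathbf 1_{q\ge-R_1}.\label{K2}
\end{align}
Consequently, if $F$ is local and $[F(s)]_j\le bs^{-1/2}$ for $s\le\min(t,q+R_1)$, then
\begin{equation}\label{K3}
|K*F|_j(t,x)\lesssim b\,t^{-1/2}\log(2+|q|).
\end{equation}
Indeed, we must integrate $s^{-1/2}\la q-s\ra^{-1/2}\la t+r-s\ra^{-1/2}$ over this range of $s$. If $r\ge t/2$ or $s\le q/2$, the last factor is $O(t^{-1/2})$ and the other two have a bounded integral. In the remaining case the integrand is $O(t^{-1/2}\la q-s\ra^{-1})$.

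\subsection{Local energy decay}

Let $\mu(t)=\la t\ra^{-1}\log^{-2}(2+t)$. Splitting the integrals at $t/2$, we get
\begin{equation}\label{conv}
\int_0^t\mu(t-s)\mu(s)\,ds\lesssim\mu(t),\qquad\int_0^t\la t-s\ra^{-1}\mu(s)\,ds\lesssim\la t\ra^{-1}.
\end{equation}
The next estimates are of a known type, see for example \cite{CDY}. They are proved in the appendix in the form we need.

\begin{proposition}\label{led}
Let $F$ be a local source. The exterior Klein-Gordon field generated by $F$ satisfies
\begin{equation}\label{L0}
[z(t)]_j\lesssim[F(t)]_{j'}+\int_1^t\mu(t-s)[F(s)]_{j'}\,ds.
\end{equation}
The exterior wave generated by $F$ satisfies
\begin{align}
[z(t)]_j&\lesssim[F(t)]_{j'}+\int_1^t\la t-s\ra^{-1}[F(s)]_{j'}\,ds,\label{L1}\\
[\del_t^lz(t)]_j&\lesssim t^{-1-l}\int[F(s)]_{j'}\,ds\qquad\text{if $l\le2$ and $F=0$ for $s\ge t/2$},\label{L2}\\
[z(t)]_j&\lesssim t^{-2}\sup_s[F(s)]_{j'}\qquad\text{if $F=0$ for $s\ge R_1$ and $\textstyle\iint FU=0$}.\label{L3}
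\end{align}
\end{proposition}

\section{Linear estimates in the exterior domain}\label{sec3}

\subsection{Energy estimates}

\begin{lemma}
Let $v$ be smooth and supported in $\Kc$, either in $\RR^2$ or in $\Omega$ with $v=0$ on $\del\Omega$. Put $e[v]=|\del v|^2+|v|^2$ and $\omega=t^aq^{-\gamma}$, with $a,\gamma\ge0$. Then
\begin{equation}\label{ghost}
\frac d{dt}\int\omega\,e[v]\,dx+\gamma\int\frac\omega q|v|^2\,dx\le\frac at\int\omega\,e[v]\,dx+2\int\omega\,Pv\cdot\del_tv\,dx.
\end{equation}
\end{lemma}

\begin{proof}
For each component of $v$, integrate the identity
\[
\del_t(\omega e[v])-2\nabla\cdot(\omega\,\del_tv\nabla v)+\gamma\frac\omega q\Big(\big|\nabla v+\tfrac xr\del_tv\big|^2+v^2\Big)=\frac at\omega e[v]+2\omega\,Pv\,\del_tv.\qedhere
\]
\end{proof}

The second estimate turns pointwise decay into a gain in $L^2$. The usual energy inequality would give $bT$ in place of $bT^{3/4}\log T$.

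\begin{lemma}\label{tt}
Let $T\ge2$, and let $g,h$ be supported in $T/2\le t\le2T$. Let $p$ be the wave generated by $g+\del_th$, either in $\RR^2$, or in $\Omega$ with $h=0$ near $\del\Omega$. Suppose that for $t\le2T$
\[
\|g\|_{j',1}+\|\nabla h\|_{j',1}+\|h\|_{j',2}\lesssim b,\qquad\|p\|_{j',\infty}\lesssim bT^{1/2}\log^2T.
\]
Then $\|\del_tp\|_{j,2}\lesssim bT^{3/4}\log T$ at all times.
\end{lemma}

\begin{proof}
We may assume that the functions are real. The function $Z=\del_tp-h$ satisfies $\del_tZ=\Delta p+g$, and on $\del\Omega$ either $Z$ or the normal derivative of $p$ vanishes. Therefore
\[
\|Z(t)\|_{L^2}^2+\|\nabla p(t)\|_{L^2}^2=2\int_1^t\!\!\int(gZ+\nabla h\cdot\nabla p)\,dx\,ds\lesssim b^2T^{3/2}\log^2T.
\]
The same holds for time derivatives. We conclude by applying \eqref{ell} to $\del_t^lp$, $l\ge1$, since $\|\Box p\|_{j,2}\lesssim b$.
\end{proof}

\subsection{Pointwise estimates for the Klein-Gordon equation}

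\begin{lemma}\label{kgloc}
If $F$ is local and $[F(t)]_{j'}\le b\mu(t)$, then the exterior Klein-Gordon field generated by $F$ satisfies $\|z\|_{j,\infty}\lesssim bt^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{L0} and \eqref{conv}, $[z]_j+[\widetilde F]_j\lesssim b\mu(t)$. Now estimate $\chi z$ by Duhamel's formula, \eqref{dkg} and \eqref{conv}.
\end{proof}

In the next result the logarithm involves the time $T$ at which the source acts, and not the time $t$ of observation.

\begin{proposition}\label{kg}
Let $T\ge R_1$, let $G$ be a source on $\RR^2$ supported in $\{T/2\le t\le2T,\ r\le t\}$, and put
\[
\Nc=T\sup_t\big(\|G\|_{j',2}+\|L_1G\|_{j',2}+\|L_2G\|_{j',2}\big).
\]
Then the exterior Klein-Gordon field $v$ generated by $\chi G$ satisfies $\|v\|_{j,\infty}\lesssim\Nc(\log T)^3\,t^{-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the whole plane.} Let $w$ be generated by $G$ in $\RR^2$. The energy inequality gives $\|w\|_{j,2}+\|Lw\|_{j,2}\lesssim\Nc$. For $\tau\le2T$, let $w^\tau$ solve $Pw^\tau=0$ with the same Cauchy data as $w$ at time $\tau$. At that time
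\[
L_iw^\tau=L_iw,\qquad\del_tL_iw^\tau=\del_tL_iw-x_iG.
\]
So the conserved Sobolev energies of $w^\tau$ and $L_iw^\tau$ have norm $O(\Nc)$. The data $(f,g)$ of $w^\tau$ at time $0$ are supported in $r\le4T$, and
\[
L_iw^\tau(0)=x_ig,\qquad\del_tL_iw^\tau(0)=(\Delta-1)(x_if)-\del_if.
\]
Hence $\|\la x\ra f\|_{H^j}+\|\la x\ra g\|_{H^j}\lesssim\Nc$. As $\int_{r\le4T}\la x\ra^{-2}dx\lesssim\log T$, we obtain
\begin{equation}\label{l1}
\|f\|_{W^{j,1}}+\|g\|_{W^{j,1}}\lesssim b:=\Nc(\log T)^{1/2}.
\end{equation}
Take $\tau=\min(t,2T)$, apply \eqref{dkg}, and use $Pw=G$ for the higher time derivatives. This gives $\|w\|_{j,\infty}\lesssim bt^{-1}$.

\emph{Step 2: removing the leading term near the obstacle.} Suppose that $G$ is given up to time $2T$ at least, and take $\tau=2T$. Fix $\psi\in C_c^\infty(\{r<1\})$ with $\int\psi=1$. Let $w_*$ solve $Pw_*=0$ with data $(\psi\int f,\psi\int g)$ at time $0$. By \eqref{l1}, $\|w_*\|_{j,\infty}\lesssim b\la t\ra^{-1}$. We have $f-\psi\int f=\nabla\cdot\mathbf f$, where
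\[
\mathbf f(x)=\int_0^1\!\!\int y\,\big(\psi(y)f(x-sy)-f(y)\psi(x-sy)\big)\,dy\,ds
\]
is supported in $r\le5T$ and $\|\mathbf f\|_{W^{j,1}}\lesssim bT$. The same holds for $g$. Thus $w-w_*=\del_1V_1+\del_2V_2$ for $t\ge2T$, where $PV_i=0$ and the data of $V_i$ and $L_iV_i$ are $O(bT^2)$ in $W^{j,1}$. The identity $t\del_iV_i=L_iV_i-x_i\del_tV_i$ and \eqref{dkg} give $[w-w_*]_j\lesssim bT^2t^{-2}$ for $t\ge2T$. Altogether,
\begin{equation}\label{ref}
[w-w_*]_j\lesssim b\min(t^{-1},T^2t^{-2})\lesssim b(\log T)^2\mu(t),\qquad t\ge1.
\end{equation}
For the last inequality, distinguish $t\le T^4$ from $t\ge T^4$. If $G$ is given only up to a time less than $2T$, then \eqref{ref} holds with $w_*=0$.

\emph{Step 3.} By finite speed of propagation, $\chi w_*=0$ for $0\le t\le2$. Therefore $v-\chi(w-w_*)$ is the exterior Klein-Gordon field generated by the local source $[\Delta,\chi](w-w_*)$. Lemma \ref{kgloc} and \eqref{ref} finish the proof.
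\end{proof}

\subsection{Pointwise estimates for the wave equation}

\begin{lemma}\label{wloc}
Let $z$ be the exterior wave generated by a local source $F$. If $[F(s)]_{j'}\le bs^{-1/2}$ for $s\le t$, then
\begin{equation}\label{w1}
|z|_j(t,x)\lesssim bt^{-1/2}\log^2(2+|q|).
\end{equation}
If $[F(s)]_{j'}\le b$ for $s\le t$, then
\begin{equation}\label{w2}
\|z(t)\|_{j,\infty}+t^{-1/2}\|\del z(t)\|_{j,2}\lesssim b\log^2(2+t).
\end{equation}
\end{lemma}

\begin{proof}
In the first case \eqref{L1} gives $[z(s)]_j+[\widetilde F(s)]_j\lesssim bs^{-1/2}\log(2+s)$, and we apply \eqref{K3} to $\chi z=K*\widetilde F$. The uniform bound in \eqref{w2} is \eqref{w1} with $bt^{1/2}$ in place of $b$. The energy identity in $\RR^2$ gives $\|\del(\chi z)\|_{j,2}^2\lesssim\int_1^t[\widetilde F]_j[z]_{j+1}\,ds$, and the other bound follows.
\end{proof}

\begin{lemma}\label{lin}
Let $z$ be the exterior wave generated by a local source $F$ with $F=0$ for $t\ge R_1$, $[F]_{j'}\le1$ and $\iint FU=0$. Then, in $\Kc$ and for $4R_1\le d\le t$ respectively,
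\[
|z|_j\lesssim t^{-1/2}q^{-3/2}\log(2+q),\qquad\big\||\del z|_j\big\|_{L^2(q\ge d)}\lesssim d^{-3/2}\log t.
\]
\end{lemma}

\begin{proof}
By \eqref{L3}, $[z(s)]_j+[\widetilde F(s)]_j\lesssim s^{-2}$. It suffices to estimate $\chi z=K*\widetilde F$, and by \eqref{w1} we may assume $q\ge d\ge4R_1$. Put $I=\iint\widetilde F$, $F_1=\beta(s/d)\widetilde F$ and $F_2=\widetilde F-F_1$. Since $\iint F_1=I+O(d^{-1})$, the mean value theorem and \eqref{K1} give
\begin{equation}\label{early}
|\del^\alpha K*F_1-I\del^\alpha K|\lesssim t^{-1/2}q^{-1/2-|\alpha|}d^{-1}\log d.
\end{equation}
By \eqref{K3}, $|K*F_2|_j\lesssim d^{-3/2}t^{-1/2}\log(2+|q|)$ everywhere.

Take $d=q$, fix $x$ with $r=R+1$, and let $t\to\infty$. We find $z=I/(2\pi t)+O(t^{-2}\log t)$, so $I=0$. The choice $d=q$ now gives the pointwise bound.

For the $L^2$ bound, \eqref{early} with $|\alpha|\ge1$ contributes $O(d^{-2}\log d)$, and the energy identity gives
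\[
\|\del K*F_2\|_{j,2}^2\lesssim\int_{d/4}^ts^{-2}\,d^{-3/2}s^{-1/2}\log t\,ds\lesssim d^{-3}\log t.\qedhere
\]
\end{proof}

\begin{lemma}\label{tail}
Let $T\ge R_1$, and let $f$ be supported in $\{T/2\le t\le2T,\ r\le t\}$ with $\|f\|_{j',1}\le b$. The exterior wave $m$ generated by $f$ satisfies
\[
|\del_t^2m|_j\lesssim bT\,t^{-1/2}q^{-5/2}\log^3q\qquad\text{for }q\ge256T.
\]
\end{lemma}

\begin{proof}
Write $m=\chi m^0+z$, where $m^0=K*(\chi f)$ and $z$ is the exterior wave generated by the local source $F=(1-\chi^2)f+[\Delta,\chi]m^0$. The term $\chi m^0$ obeys the claim by \eqref{K1}. Set
\[
\Theta_j(g,t)=\int_1^t[g(s)]_j\,ds+\sum_{l\le2}t^{1+l}[\del_t^lg(t)]_j.
\]
We first observe that $\Theta_j(F,t)\lesssim bT\log t$ for $t\ge16T$. For the sum this follows from \eqref{K1}. For the integral, bound $[m^0]_j$ by $\int_{r\le R_1}|m^0|_{j+2}\,dx$, and note that the time integral of the right side of \eqref{K2} over $[0,t]$ is $O(\log t)$ uniformly in $r$.

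Next, $\Theta_j(z,t)\lesssim bT\log^2t$ for $t\ge64T$. The integral is controlled by \eqref{L1}. For the sum, apply \eqref{L2} to $\beta(s/t)F$ and \eqref{L1} to $\del_s^l\big((1-\beta(s/t))F\big)$. This proves the claim for $(1-\chi)z$, and it gives $\Theta_j(\widetilde F,t)\lesssim bT\log^2t$ for $t\ge64T$.

Finally, $\chi z=K*\widetilde F$. For the part $\beta(s/q)\widetilde F$, put all derivatives on $K$ and use \eqref{K1}. For the remaining part, $\del_s^2\big((1-\beta(s/q))\widetilde F\big)$ is $O(bTq^{-5/2}\log^2q\cdot s^{-1/2})$ for $s\le q+R_1$, and we use \eqref{K3}.
\end{proof}

\section{Bootstrap argument}\label{sec4}

\subsection{Bootstrap assumptions and their consequences}

Put
\[
\sigma=\delta/2\le1/10,\qquad\kappa=\sigma/10,
\]
and let $\eta>0$ be a small absolute multiple of $\kappa$. An exponent $a+$ means $a+C\eta$ with an absolute constant $C$. The integer $k$ is chosen after $\eta$.

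Let $\eps\le A\le1$ and $t_*\ge4t_0$, with $\eps$ so small that \eqref{finite} holds up to time $4t_0$. We assume that on $[t_0,t_*]$
\begin{equation}\label{BA}
\|E\|_{k,\infty}\le At^{-1},\qquad\|E\|_{N+1,2}\le At^\eta,\qquad\|nE\|_{k,1}\le At^{-1+\sigma}.
\end{equation}
Implicit constants may depend on $\Omega,R,M,\delta,k$, but not on $A$, $\eps$ or $t_*$. We regard $u=\chi E$ as a function on $\RR^2$. It satisfies
\begin{equation}\label{equ}
Pu=-nu-[\Delta,\chi]E.
\end{equation}

\begin{lemma}\label{cons}
If $k$ is large, then for $j\le k+\sqrt k$ we have $\|E\|_{j,\infty}\lesssim At^{-1+}$ and
\begin{gather}
\|Pu\|_{j,1}\lesssim At^{-1+\sigma+},\qquad\|Pu\|_{j,2}\lesssim At^{-1+\sigma/2+},\label{Pu}\\
\|Lu\|_{j,\infty}\lesssim At^{0+},\qquad\|PLu\|_{j,1}\lesssim At^{\sigma+},\qquad\|Lu\|_{j,2}\lesssim At^{(1+\sigma)/2+}.\label{Lu}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{BA}, \eqref{equ} and the support property,
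\[
\|E\|_{N-1,\infty}\lesssim At^\eta,\qquad\|Pu\|_{k-1,1}\lesssim At^{-1+\sigma},\qquad\|Pu\|_{N-1,1}\lesssim At^{1+\eta}.
\]
Use the interpolation inequality for intermediate derivatives in $L^\infty_tL^p_x$, $p=1,\infty$, on time intervals of length one. At orders up to $k+2\sqrt k$ the top norm enters with the power $O(k^{-1/2})$, so the loss is at most $t^\eta$ for large $k$. This gives the bounds for $\|E\|_{j,\infty}$ and $\|Pu\|_{j,1}$. Since $\|Pu\|_{j,\infty}\lesssim\|E\|_{j+2,\infty}$, the bound for $\|Pu\|_{j,2}$ follows.

The first two bounds in \eqref{Lu} hold because $PL=LP$ and $|Lf|_j\lesssim t|f|_{j+1}$ in $\Kc$. For the third, the energy identity gives
\[
\|Lu\|_{j+1,2}^2\lesssim A^2+\int_{t_0}^t\|PLu\|_{j,1}\|Lu\|_{j+1,\infty}\,ds\lesssim A^2t^{1+\sigma+}.\qedhere
\]
\end{proof}

From now on $j\le k+O(1)$, with $O(1)$ independent of $k$. The rest of the proof has finitely many steps, and each loses a number of derivatives independent of $k$. So for large $k$, Lemma \ref{cons} is available at all the orders $j'$ which occur.

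\subsection{Estimates for the ion density}

Let $T$ range over $R_1,2R_1,4R_1,\dots$, and put
\[
\theta=1-\beta\Big(\frac t{4t_0}\Big),\qquad\phi_0=\beta\Big(\frac t{8t_0}\Big),\qquad\phi_T=\beta\Big(\frac t{4T}\Big)-\beta\Big(\frac t{2T}\Big).
\]
Then $\phi_0+\sum_T\phi_T=1$ and $\phi_T$ is supported in $[T/2,2T]$. Also $\theta=0$ for $t\le t_0$, and $\theta=1$ on the support of $1-\phi_0$. Let $n_T$ be the exterior wave generated by $\phi_T\Delta|E|^2$, and let $n^0=n-\sum_Tn_T$.

The function $\theta n^0$ is the exterior wave generated by the local source $F=[\del_t^2,\theta]n+\theta\phi_0\Delta|E|^2$. This source vanishes for $t\ge R_1$, and $[F]_{j'}\lesssim1$ by \eqref{finite}. Both $|E|^2$ and its gradient vanish on $\del\Omega$. So Green's formula shows that $\int\del_tn^0\,U$ is constant, and that $\iint FU=\int n_1U=0$. Thus \emph{Lemma \ref{lin} applies to $\theta n^0$}.

Next, $n_T=\del_t^2m-\phi_T|E|^2$, where $m$ is the exterior wave generated by $\phi_T|E|^2$, since both sides solve the same problem. Lemma \ref{tail} gives
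\begin{equation}\label{ntail}
|n_T|_j\lesssim A^2T^{1+}t^{-1/2}q^{-5/2}\log^3q,\qquad q\ge256T.
\end{equation}

To estimate $n_T$ elsewhere, we first study its analogue in the whole plane.

\begin{lemma}\label{nf}
The function $w=K*(\phi_T\Delta|u|^2)$ satisfies
\begin{equation}\label{Lw}
\|Lw\|_{j,2}\lesssim A^2T^{-1/4+\sigma+}.
\end{equation}
Moreover $w=w^\flat-\im\del_tp$, where $p$ is the wave in $\RR^2$ generated by $i|D|h+\del_th$, the function $h$ is supported in $T/2\le t\le2T$, and
\begin{gather}
\|w^\flat\|_{j,\infty}\lesssim A^2T^{\sigma/2+}\min(T^{-2},T^{-1}t^{-1/2}),\label{wflat}\\
\big\||D|h\big\|_{j,1}+\|\nabla h\|_{j,1}+\|h\|_{j,2}\lesssim b,\qquad\|p\|_{j,\infty}\lesssim bTt^{-1/2},\label{hp}
\end{gather}
with $b=A^2T^{-2+\sigma+}$.
\end{lemma}

\begin{proof}
Let $v$ be one of $u$, $Lu$, $x_1u/T$, $x_2u/T$, and let $\phi$ be $\phi_T$ or $T\phi_T'$. For $t\in[T/2,2T]$, each such $v$ obeys the three bounds \eqref{Lu}. For the last two choices this follows from $P(xu)=xPu-2\nabla u$. Put $\Dc=\del_t-i|D|$, let $\Dc^{-1}f=\int_{-\infty}^te^{i(t-s)|D|}f(s)\,ds$, and consider
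\[
W=\Dc^{-1}\big(\phi|D|(u\cdot v)\big).
\]

\emph{Step 1: bilinear operators.} The functions $u_\pm=\frac12(u\mp i\la D\ra^{-1}\del_tu)$ add up to $u$ and satisfy
\[
\del_tu_\pm=\pm i\la D\ra u_\pm\mp\tfrac i2\la D\ra^{-1}Pu.
\]
Define $v_\pm$ in the same way. For each pair of signs let
\[
\Phi=\pm\la\xi-\zeta\ra\pm'\la\zeta\ra-|\xi|,\qquad\varrho=\beta(T^{-\eta}|\xi-\zeta|)\,\beta(T^{-\eta}|\zeta|)\,\big(1-\beta(T^2|\xi|)\big).
\]
For $l=0,1,2$ define $B_l$ by
\[
\widehat{B_l}(\xi)=\frac1{(2\pi)^2}\sum_{\pm,\pm'}\int\varrho\,\Big(\frac{|\xi|}{i\Phi}\Big)^l\,\widehat{u_\pm}(\xi-\zeta)\cdot\widehat{v_{\pm'}}(\zeta)\,d\zeta.
\]
Then
\begin{equation}\label{id}
\Dc B_l=|D|B_{l-1}+Q_l,\qquad l=1,2,
\end{equation}
where $Q_l$ is the sum of the terms obtained from $B_l$ by replacing either $u_\pm$ by $\mp\frac i2\la D\ra^{-1}Pu$, or $v_{\pm'}$ by $\mp'\frac i2\la D\ra^{-1}Pv$.

On the support of $\varrho$, for equal signs, $|\Phi|\ge\la\zeta\ra-|\zeta|\gtrsim T^{-\eta}$. For opposite signs, $|\Phi|\gtrsim T^{-2\eta}|\xi|$, because $|\nabla\la\zeta\ra|\le1-cT^{-2\eta}$ when $|\zeta|\le T^\eta$. On a dyadic shell $|\xi|\sim\nu$, the derivatives of $\Phi$ with respect to $(\xi/\nu,\zeta)$ of order at most five are $O(T^{0+})$ for equal signs and $O(\nu T^{0+})$ for opposite signs. So the same derivatives of $\varrho(|\xi|/\Phi)^l$ are $O(T^{0+})$.

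There are $O(\log T)$ shells. Hence the inverse Fourier transform of each symbol has norm $O(T^{0+})$ in $L^1(\RR^4)$. The bilinear operators are therefore superpositions of products of translates, and they obey all H\"older inequalities, endpoints included, with constant $O(T^{0+})$. By Leibniz' rule and Lemma \ref{cons}, for $t\in[T/2,2T]$,
\begin{equation}\label{Bgen}
\|B_1\|_{j,2}\lesssim A^2T^{-1/2+\sigma/2+},\qquad\|Q_1\|_{j,1}\lesssim A^2T^{-1+\sigma+}.
\end{equation}
When $v=u$ we have the stronger bounds
\begin{equation}\label{Bu}
\begin{aligned}
\|B_l\|_{j,\infty}&\lesssim A^2T^{-2+},&\|B_l\|_{j,1}&\lesssim A^2T^{0+},\\
\|Q_l\|_{j,1}&\lesssim A^2T^{-2+\sigma+},\qquad&\|Q_l\|_{j,2}&\lesssim A^2T^{-2+\sigma/2+}.
\end{aligned}
\end{equation}
The bounds for $Q_l$ also hold for $\nabla|D|^{-1}Q_l$, whose symbols satisfy the same estimates.

The truncation error $X=u\cdot v-B_0$ has two parts. In the first, one factor has frequency $\gtrsim T^\eta$, and $2/\eta$ further derivatives gain $T^{-2}$. The second is $\beta(T^2|D|)$ applied to a product. Therefore
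\begin{equation}\label{X}
\|\nabla X\|_{j,1}+\big\||D|X\big\|_{j,1}\lesssim T^{-2}\|u\|_{j',2}\|v\|_{j',2}.
\end{equation}

\emph{Step 2: decomposition.} Put
\[
h=-i\phi\big(X-|D|^{-1}Q_1\big),\qquad p=\Dc^{-1}h,\qquad Y=\Dc^{-1}(\phi'B_1).
\]
By \eqref{id}, $\phi|D|(u\cdot v)=\Dc(\phi B_1)-\phi'B_1+i|D|h$. Since $i|D|p=\del_tp-h$, we obtain
\begin{equation}\label{W}
W=\phi B_1-Y-h+\del_tp,\qquad\Box p=i|D|h+\del_th.
\end{equation}
Step 1, the Sobolev inequality $\|h\|_{L^2}\lesssim\|\nabla h\|_{L^1}$ and \eqref{dw} give \eqref{hp}. Here $b=A^2T^{-2+\sigma+}$ if $v=u$, and $b=A^2T^{-1+\sigma+}$ in general. Lemma \ref{tt} and \eqref{Bgen} now show that in all cases
\begin{equation}\label{W2}
\|W\|_{j,2}\lesssim A^2T^{-1/4+\sigma+}.
\end{equation}

For real $f$ we have $\Delta K*f=-\im\Dc^{-1}|D|f$ and $|D|\del_tK*f=\re\Dc^{-1}|D|f$. Let $m=K*(\phi_T|u|^2)$, so that $w=\Delta m$. Then
\[
L_1w=\Delta L_1m-2\del_1\del_tm,\qquad L_1m=K*\big(2\phi_T\,u\cdot L_1u+T\phi_T'\,u\cdot(x_1u/T)\big),
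\]
and likewise for $L_2$. So \eqref{Lw} follows from \eqref{W2}.

\emph{Step 3: the bound \eqref{wflat}.} Take $v=u$ and $\phi=\phi_T$. Then $w=-\im W$, and we set $w^\flat=-\im(\phi B_1-Y-h)$. By \eqref{id} with $l=2$,
\begin{equation}\label{Y}
|D|Y=\phi'B_2-\Dc^{-1}(\phi''B_2+\phi'Q_2).
\end{equation}
Hence $\||D|Y\|_{j,2}\lesssim A^2T^{-2+\sigma/2+}$ by \eqref{Bu}. The functions $Y$ and $|D|^{-1}Q_1$ have frequencies in $T^{-2}/4\le|\xi|\le T^\eta$. For such functions the Cauchy-Schwarz inequality gives $\|f\|_{L^\infty}\lesssim(\log T)^{1/2}\||D|f\|_{L^2}$. Together with \eqref{Bu} and \eqref{X}, this yields $\|w^\flat\|_{j,\infty}\lesssim A^2T^{-2+\sigma/2+}$ at all times, which proves \eqref{wflat} for $t\le4T$.

For $t\ge4T$ we have $w^\flat=\im Y$. Since $\|\phi''B_2+\phi'Q_2\|_{j,1}\lesssim A^2T^{-2+}$, \eqref{Y} and \eqref{dw} give $\|Y\|_{j,\infty}\lesssim A^2T^{-1+}t^{-1/2}$.
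\end{proof}

We now take the obstacle into account.

\begin{lemma}\label{piece}
In $\Kc$ we have
\begin{equation}\label{npt}
|n_T|_j\lesssim A^2T^{-1+\sigma+}t^{-1/2}\log^2(2+q).
\end{equation}
Moreover $n_T=n_T^\flat+n_T^\sharp$, where
\begin{gather}
\|n_T^\flat\|_{j,\infty}\lesssim A^2T^{-2+\sigma/2+}\log^2t,\qquad\|n_T^\sharp\|_{j,2}\lesssim A^2T^{-5/4+\sigma+},\label{nsplit}\\
\|Ln_T\|_{j,2}\lesssim A^2\big(tT^{-5/4+\sigma+}+t^{3/2}T^{-2+\sigma/2+}\log^2t\big).\label{Ln}
\end{gather}
\end{lemma}

\begin{proof}
All the functions involved vanish for $t\le T/2$. Let $\Sc p$ be the exterior wave generated by $[\Delta,\chi]p$. Let $z$ be the exterior wave generated by
\[
[\Delta,\chi]w^\flat+\phi_T\big(\Delta|E|^2-\chi\Delta|u|^2\big).
\]
Both sources are supported in $r\le R+1$, so $\Sc p$ and $z$ are supported in $\Kc$. The second source obeys the bound \eqref{wflat}. By \eqref{cut} and uniqueness,
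\begin{equation}\label{nT}
n_T=\chi w+z-\im\del_t\Sc p.
\end{equation}
With $\Pi=\chi p+\Sc p$, we set
\[
n_T^\flat=\chi w^\flat+z,\qquad n_T^\sharp=-\im\del_t\Pi.
\]
Lemmas \ref{wloc} and \ref{nf} give \eqref{npt}, the bound for $n_T^\flat$, and
\[
\|\Pi\|_{j,\infty}\lesssim bTt^{-1/2}\log^2t,\qquad\|\del z\|_{j,2}\lesssim A^2t^{1/2}T^{-2+\sigma/2+}\log^2t.
\]

The commutator terms cancel in $\Box\Pi$, so $\Pi$ is the exterior wave generated by $i\chi|D|h+\del_t(\chi h)$. Lemma \ref{tt} applies to both $\Pi$ and $p$, and gives
\[
\|\del_t\Pi\|_{j,2}+\|\del_t\Sc p\|_{j,2}\lesssim bT^{3/4}\log T\lesssim A^2T^{-5/4+\sigma+}.
\]
This completes \eqref{nsplit}. Finally, by \eqref{nT},
\[
\|Ln_T\|_{j,2}\lesssim\|Lw\|_{j,2}+t[w]_j+t\|\del z\|_{j,2}+t\|\del_t\Sc p\|_{j+1,2}.
\]
Since $[w]_j\lesssim A^2T^{-3/2+\sigma+}$ by Lemma \ref{nf}, we obtain \eqref{Ln}.
\end{proof}

\begin{proposition}\label{ion}
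In $\Kc$ we have
\begin{equation}\label{n}
|n|_j\lesssim t^{-1/2}q^{-1+\delta}.
\end{equation}
In the region $\Ic_t=\{x\in\Omega:q\ge t^{1-\eta}\}$ we can write $n=n^\flat+n^\sharp$ with
\begin{equation}\label{int}
|n^\flat|_j\lesssim t^{-2+7\kappa+},\qquad\big\||n^\sharp|_j\big\|_{L^2(\Ic_t)}\lesssim t^{-11/10},\qquad\big\||Ln|_j\big\|_{L^2(\Ic_t)}\lesssim t^{-\kappa+}.
\end{equation}
\end{proposition}

\begin{proof}
For $t\le2t_0$ we use \eqref{finite}. For $t\ge2t_0$ we estimate $n^0$ by Lemma \ref{lin}, sum \eqref{ntail} over $T\le q/256$, and sum \eqref{npt} over the other $T$. The result is $O(t^{-1/2}q^{-1+\sigma+})$, which proves \eqref{n}.

In \eqref{int} we may now assume that $t$ is large. Fix $t$, and let $n^\sharp$ be the sum of the $n_T^\sharp$ with $T\ge t^{1-\kappa}$. The set of these $T$ is kept fixed when we differentiate. Since
\[
(1-\kappa)(\tfrac54-\sigma)>1.13,\qquad(1-\kappa)(2-\tfrac\sigma2)\ge2-7\kappa,
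\]
these $T$ contribute as claimed, by \eqref{nsplit} and \eqref{Ln}.

For $T<t^{1-\kappa}$ we have $q\ge256T$ on $\Ic_t$. By \eqref{ntail}, the sum of $|n_T|_{j+1}$ over these $T$ is $O(t^{-2-\kappa+})$ there. It contributes $O(t^{-\kappa+})$ to the last norm in \eqref{int}.

Finally, Lemma \ref{lin} with $d=t^{1-\eta}$ gives $|n^0|_j\lesssim t^{-2+}$ on $\Ic_t$ and $\||Ln^0|_j\|_{L^2(\Ic_t)}\lesssim t^{-1/2+}$.
\end{proof}

\subsection{Refined estimates for the electric field}

Outside $\Ic_t$ the density is large, but the electric field is negligible there.

\begin{lemma}\label{cone}
We have $\||E|_j\|_{L^2(\Omega\setminus\Ic_t)}\lesssim At^{-3}$.
\end{lemma}

\begin{proof}
For $a>0$ put $\omega=(t/q)^a$ and
\[
J_{a,j}(t)=\int_{t_0}^t\!\!\int s^{-1}\Big(\frac s{s-r}\Big)^a|u|_j^2\,dx\,ds.
\]
Apply \eqref{ghost} with $\gamma=a$ to $\del^\alpha u$, $|\alpha|\le j$, and use \eqref{equ}. The commutator term contributes $O(A^2t^{-2+})$, because $\omega$ is bounded on its support. By \eqref{n}, the contribution of $nu$ to the integrand is at most
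\[
C\omega(tq)^{-1/2}|u|_j|u|_{j+1}\le c\,\frac\omega q|u|_j^2+C_c\,\frac\omega t|u|_{j+1}^2.
\]
For small $c$ the first term is absorbed by the left side of \eqref{ghost}. As $\omega/q=t^{-1}(t/q)^{a+1}$, we get
\[
\int(t/q)^a|u|_{j+1}^2\,dx+J_{a+1,j}(t)\lesssim A^2+J_{a,j+1}(t).
\]
By \eqref{BA}, $J_{\eta,j'}\lesssim A^2t^{3\eta}$. Iterating from $a=\eta$, we reach $\int(t/q)^{8/\eta}|u|_j^2\,dx\lesssim A^2t^{3\eta}$ in $O(1/\eta)$ steps. Outside $\Ic_t$ this weight is at least $t^8$, and $u=E$ there for large $t$. For bounded $t$ the claim follows from \eqref{BA}.
\end{proof}

\begin{proposition}\label{source}
We have
\[
\|nE\|_{j,1}\lesssim At^{-1+8\kappa},\qquad\|nE\|_{j,2}\lesssim At^{-2+8\kappa},\qquad\|L(nu)\|_{j,2}\lesssim At^{-1-\kappa/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{n}, $\|n\|_{j,2}+\|n\|_{j,\infty}\lesssim1$. So by Lemma \ref{cone} the complement of $\Ic_t$ contributes $O(At^{-2})$ to each norm.

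On $\Ic_t$ we use \eqref{int} and Lemma \ref{cons}. The first two bounds follow from H\"older's inequality, since $\|E\|_{j,p}\lesssim At^{-1+2/p+}$. For the third, write
\[
L(nu)=(Ln)u+n^\flat Lu+n^\sharp Lu.
\]
Estimate these products in $L^2\times L^\infty$, $L^\infty\times L^2$ and $L^2\times L^\infty$ respectively. The result is
\[
A\big(t^{-1-\kappa+}+t^{-3/2+12\kappa+}+t^{-11/10+}\big)\lesssim At^{-1-\kappa/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{top}
We have $\|n\|_{N,2}\lesssim1+A^2t^\eta$ and $\|E\|_{N+1,2}\lesssim A\log t+A^3t^\eta$.
\end{proposition}

\begin{proof}
Since $N=2k$, \eqref{BA} gives $\||E|^2\|_{N+1,2}\lesssim A^2t^{-1+\eta}$. Also $\|n\|_{L^2}\lesssim1$ by \eqref{n}. The first bound follows from the energy inequality for $\del_t^ln$, $l\le N-1$, and from \eqref{ell}.

For the second, put $E^{(l)}=\del_t^lE$, $\omega=1+q^{-1/10}$ and $\Ec=\sum_{l\le N}\int\omega\,e[E^{(l)}]\,dx$. By \eqref{ghost} with $a=0$ and $\gamma=0,1/10$,
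\[
\frac{d\Ec}{dt}+\frac1{10}\sum_{l\le N}\int q^{-11/10}|E^{(l)}|^2\,dx\le-2\sum_{i\le l\le N}\binom li\int\omega\,\del_t^in\,E^{(l-i)}\cdot\del_tE^{(l)}\,dx.
\]
The terms with $i>k$ are $O(At^{-1}\|n\|_{N,2}\Ec^{1/2})$. In the terms with $i\le k$ we move $\del_t$ off the last factor, using $2E^{(l)}\cdot\del_tE^{(l)}=\del_t|E^{(l)}|^2$ when $i=0$. Their sum then takes the form
\[
-\frac{d\mathcal C}{dt}+O\Big(\sum_{l\le N}\int|n|_{k+1}|E^{(l)}|^2\,dx\Big),\qquad|\mathcal C|\lesssim t^{-1/2}\Ec.
\]
By \eqref{n}, $|n|_{k+1}\lesssim t^{-1/2}q^{-4/5}\le t^{-1/5}q^{-11/10}$. Hence there is $T_1$, independent of $A$, such that for $t\ge T_1$ this error is absorbed and $|\mathcal C|\le\Ec/2$. For such $t$,
\[
\frac d{dt}(\Ec+\mathcal C)\lesssim At^{-1}(1+A^2t^\eta)(\Ec+\mathcal C)^{1/2}.
\]
As $\Ec\lesssim A^2$ for $t\le T_1$ by \eqref{BA}, we get $\Ec^{1/2}\lesssim A\log t+A^3t^\eta$. Finally, \eqref{ell} gives $\|E\|_{N+1,2}\lesssim\Ec^{1/2}+\|nE\|_{N-1,2}$, and
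\[
\|nE\|_{N-1,2}\lesssim\|n\|_{k,\infty}\|E\|_{N,2}+\|n\|_{N,2}\|E\|_{k,\infty}\lesssim A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T_0\ge4t_0$, and take $\eps$ so small that \eqref{finite} holds on $[t_0,T_0]$. Assume \eqref{BA} with $t_*\ge T_0$. Below, $C$ does not depend on $T_0$.

The function $\theta E$ is the exterior Klein-Gordon field generated by $F+\chi\sum_TG_T$, where
\[
G_T=-\phi_Tnu,\qquad F=[\del_t^2,\theta]E-\theta\phi_0nE-(1-\phi_0)(1-\chi^2)nE.
\]
The source $F$ is local. For $t\ge T_0$ we have $[F]_{k'}\lesssim At^{-2}$, by \eqref{n} and Lemma \ref{cons}. Together with \eqref{finite}, this gives
\[
[F]_{k'}\le\big(C(T_0)\eps+CAT_0^{-1/2}\big)\mu(t).
\]
By Proposition \ref{source}, the quantity $\Nc$ associated with $G_T$ in Proposition \ref{kg} is at most $CAT^{-\kappa/2}$. If $2T\le T_0$, it is also at most $C(T_0)\eps$. Lemma \ref{kgloc} and Proposition \ref{kg}, summed over $T$, give
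\[
t\|E\|_{k,\infty}\le C(T_0)\eps+CAT_0^{-\kappa/4}.
\]
Using \eqref{finite} for $t\le T_0$, and Propositions \ref{source} and \ref{top} for $t\ge T_0$, we also have
\begin{align*}
t^{-\eta}\|E\|_{N+1,2}&\le C(T_0)\eps+CAT_0^{-\eta/2}+CA^3,\\
t^{1-\sigma}\|nE\|_{k,1}&\le C(T_0)\eps+CAT_0^{-2\kappa}.
\end{align*}

Choose first $T_0$ large, then $A=C_1\eps$ with $C_1$ large compared with $C(T_0)$, and finally $\eps_0$ small. Then \eqref{BA} holds on $[t_0,T_0]$ by \eqref{finite}. On any longer interval where it holds, it holds with $A/2$ in place of $A$. By continuity and Proposition \ref{top}, the solution is global and \eqref{BA} holds for all $t\ge t_0$. Together with \eqref{n}, this proves \eqref{decay}.

Since $\int_t^\infty\|nE\|_{L^2}\,ds\lesssim At^{-1+8\kappa}$, Duhamel's formula provides $E_+$ and its part of \eqref{scatter}. The function $n_T$ is supported in $r\le t$, so \eqref{nsplit} gives $\|\del n_T\|_{L^2}\lesssim A^2T^{-1+\sigma}$ for $t\le2T$. Afterwards its energy is conserved. Let $n_T^+$ and $n^{0,+}$ be the solutions of the homogeneous exterior problem which agree with $n_T$ for $t\ge2T$ and with $n^0$ for $t\ge4t_0$. The series $n_+=n^{0,+}+\sum_Tn_T^+$ converges in the energy norm, and for $t\ge4t_0$
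\[
\|\del(n-n_+)\|_{L^2}\lesssim\sum_{2T>t}A^2T^{-1+\sigma}\lesssim A^2t^{-1+\sigma}.
\]

For the converse, Green's formula gives
\[
\int_\Omega nU\,dx=\int_\Omega n_0U\,dx+(t-t_0)\int_\Omega n_1U\,dx.
\]
Under \eqref{decay} the left side is $O(t^{1/2+\delta}\log t)=o(t)$, and \eqref{moment} follows.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{led}}

Let $\psi\in C_c^\infty(\RR^2)$ equal one for $r\le R_1+1$. By \cite[Theorem 2 and the remark following it]{CD}, as $\lambda\to0$ in any sector of the logarithmic cover,
\[
\psi\Rc(\lambda)\psi=B+g(\lambda)\,\psi U\otimes\psi U+O(|\lambda|^{3/2})
\]
in operator norm, with $B$ independent of $\lambda$. In the Neumann case $g=-(2\pi)^{-1}\log\lambda$. In the Dirichlet case $g=(2\pi)^{-1}(\log\lambda-a)^{-1}$, where $a$ is a constant with $\im a=\pi/2$. The theorem applies because a harmonic function which satisfies the boundary condition and is $O(|x|^{-1})$ vanishes, by Green's formula.

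The spectrum of the exterior Laplacian is absolutely continuous, and Stone's formula reads
\[
\psi f(\sqrt{-\Delta})\psi=\int_0^\infty f(\lambda)\rho(\lambda)\lambda\,d\lambda,\qquad\rho(\lambda)=\frac1{\pi i}\psi\big(\Rc(\lambda)-\Rc(e^{i\pi}\lambda)\big)\psi.
\]
The density $\rho$ is smooth for $\lambda>0$. By the expansion and Cauchy's estimates, for $\lambda\le1$,
\[
\rho=\rho_0\,\psi U\otimes\psi U+\rho_1,\qquad\|\del_\lambda^l\rho_1\|\lesssim\lambda^{3/2-l}.
\]
Here $\rho_0=(2\pi)^{-1}$ in the Neumann case, and $\rho_0=(2\pi)^{-1}|\log\lambda-a|^{-2}$ in the Dirichlet case.

Let $\tau=\lambda$ for the wave equation and $\tau=\la\lambda\ra$ for the Klein-Gordon equation, so that $\lambda\,d\lambda=\tau\,d\tau$. Split Duhamel's formula with $\beta(\lambda)$. In the high frequency part, integrate by parts $2\ell$ times in time, where $2\ell\ge m_0+4$. We obtain
\[
\psi z(t)=\int_1^t\Gamma_0(t-s)F(s)\,ds+(-1)^\ell\int_1^t\Gamma_1(t-s)\del_s^{2\ell}F(s)\,ds+O_{L^2}\big([F(t)]_{2\ell}\big),
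\]
where
\[
\Gamma_0(t)=\int\beta(\lambda)\sin(t\tau)\rho\,d\tau,\qquad\Gamma_1(t)=\int(1-\beta(\lambda))\tau^{-2\ell}\sin(t\tau)\rho\,d\tau.
\]
Four integrations by parts and \eqref{H} give $\|\Gamma_1^{(l)}(t)\|\lesssim\la t\ra^{-4}$ for $l\le2$.

In $\Gamma_0$ and its derivatives, we cut off smoothly at distance $1/t$ from the lower endpoint of the $\tau$ integral. We estimate the near part directly and integrate by parts repeatedly in the rest. For the Klein-Gordon equation the boundary condition is Dirichlet and $\tau-1\sim\lambda^2$. Thus $\|\del_\tau^l\rho\|\lesssim(\tau-1)^{-l}|\log(\tau-1)|^{-2}$, and we get $\|\Gamma_0(t)\|\lesssim\mu(t)$. For the wave equation we get
\[
\Gamma_0(t)=\gamma(t)\,\psi U\otimes\psi U+\Gamma_2(t),\qquad|\gamma^{(l)}(t)|\lesssim\la t\ra^{-1-l},\qquad\|\Gamma_2^{(l)}(t)\|\lesssim\la t\ra^{-5/2-l}.
\]

These bounds prove \eqref{L0}--\eqref{L2} with the local $L^2$ norm on the left. Under the hypothesis of \eqref{L3}, for $t\ge2R_1$,
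\[
\iint\gamma(t-s)FU\,dx\,ds=\iint\big(\gamma(t-s)-\gamma(t)\big)FU\,dx\,ds=O\big(t^{-2}\sup_s[F]_0\big),
\]
which gives \eqref{L3} in the same norm. Time derivatives of $F$ satisfy the same support and moment conditions as $F$, so all four bounds hold for time derivatives of $z$. The local elliptic estimate and the Sobolev embedding then bound $[\,\cdot\,]_j$, with a loss of derivatives independent of $j$.\qed

\end{document}
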